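\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\val}[1]{[\![{#1}]\!]}
\newcommand{\descr}[1]{(\![{#1}]\!)}
\newcommand{\Forb}{\mathsf{Forb}}
\newcommand{\Ax}{\mathsf{Ax}}
\renewcommand{\phi}{\varphi}

\title{A dichotomy theorem for the logic of rough concepts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what happens to the logic of rough concepts when its formal contexts are required to avoid an arbitrary family of finite subcontexts. If none of the forbidden contexts has a forest as its non-incidence graph, then the logic does not change, and entailment is decidable in polynomial time. Otherwise a new lattice law becomes valid, and entailment is coNP-hard in every consistent logic containing that law. Hence, unless $\mathrm{P}=\mathrm{NP}$, no such restriction yields a consistent logic that is both stronger and tractable. We prove the same complexity dichotomy for tolerance spaces and orthologic.
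\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Conradie, Frittella, Manoorkar, Nazari, Palmigiano, Tzimoulis and Wijnberg \cite{RC} brought Rough Set Theory \cite{Pawlak} and Formal Concept Analysis \cite{GW} into a single framework. In it, a formal context generates a lattice of concepts, and further relations generate the lower and upper approximations of those concepts. Pawlak's approximation spaces are recovered over the contexts $(S,S,\neq)$, whose concept lattices are Boolean. Over arbitrary contexts one obtains a non-distributive version of the modal logic S5, the {\em logic of rough concepts}.

These two ends of the framework behave very differently. Entailment is coNP-complete for Boolean algebras, but it is decidable in polynomial time for arbitrary lattices \cite{Cosmadakis,HRB}. Most classes of databases lie somewhere in between: their tables may be sparse, or avoid certain scales, or generate hierarchies of bounded dimension. Which of these restrictions does the logic detect? Can a restriction supply new laws without losing tractability?

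We answer both questions for every restriction given by forbidden finite subcontexts, that is, for every universal first-order theory of formal contexts. Call a context {\em acyclic} if the bipartite graph joining each object to the features it {\em lacks} is a forest. Write $\Forb(\mathcal{H})$ for the class of contexts having no member of $\mathcal{H}$ as a subcontext.

\begin{theorem}
\label{thm:main}
Let $\mathcal{H}$ be any set of finite formal contexts, and let $\mathcal{C}=\Forb(\mathcal{H})$.
\begin{enumerate}
\item Suppose that no member of $\mathcal{H}$ is acyclic. Then conceptual approximation spaces over $\mathcal{C}$ have the same entailment relation as those over arbitrary contexts. This remains so under any combination of reflexivity, symmetry and transitivity. When all three are imposed, entailment is decidable in polynomial time.
\item Suppose that some member of $\mathcal{H}$ is acyclic. Then some modality-free sequent $\tau$ is valid on $\mathcal{C}$ but not on all contexts. Entailment between modality-free sequents is coNP-hard over every class of bounded lattices that validates $\tau$ and has a nontrivial member. In particular it is coNP-hard over $\mathcal{C}$, unless every context in $\mathcal{C}$ has a single concept.
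\end{enumerate}
\end{theorem}

So, unless $\mathrm{P}=\mathrm{NP}$, the logic of \cite{RC} is the {\em only} consistent and tractable logic of rough concepts that forbidden subcontexts can produce. The intractability of Pawlak's Boolean case is an instance of a general phenomenon, and it cannot be removed by adding further axioms.

Part 1 is proved by unravelling. The main work is in part 2, where nothing is known about the class except that it omits one forest. We attach to each planted tree a system of lattice inequalities, and consider the last tree of a growing sequence whose system can be solved in the class. We use that tree as the gadget of a reduction from Label Cover. If the reduction gave a wrong answer, a maximal ideal would produce a solution for the next tree.

Hardness was known for distributive lattices and for each nontrivial finite lattice \cite{BHR,HRB}; see \cite{Herrmann} for complemented modular lattices of finite height. Polynomial-time procedures are known for a description logic based on enriched formal contexts \cite{LEALC} and for orthologic \cite{GK}. Contexts omitting contranominal scales have been studied for the size of their concept lattices \cite{AC}, and complexity classifications for universally defined classes of Kripke frames appear in \cite{HS}. Our coverings are the usual ones of modal logic and graph theory; for general morphisms of polarities see \cite{Goldblatt19}. The decoding of Label Cover from bounded lists is standard in the theory of promise constraint satisfaction \cite{BBKO}. The theorem does not classify all varieties of lattices, and we return to this in Section \ref{sec:conclusions}.

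\paragraph{Structure of the paper.} Section \ref{sec:prelim} fixes notation and states the results we use. Section \ref{sec:acyclic} proves part 1 of the theorem. Section \ref{sec:trees} constructs the new laws, and Section \ref{sec:hard} proves that they cause intractability. Section \ref{sec:examples} classifies some familiar restrictions. Section \ref{sec:tolerance} applies the method to tolerance spaces, and Section \ref{sec:conclusions} lists open questions.

\section{Preliminaries}
\label{sec:prelim}

All lattices are bounded, and a lattice is {\em nontrivial} if $\bot\neq\top$. Empty joins and meets are read as $\bot$ and $\top$. We write $[m]$ for $\{1,\dots,m\}$.

\subsection{Formal contexts and their non-incidence graphs}

A {\em formal context} is a triple $\mathbb{P}=(A,X,I)$ with $I\subseteq A\times X$. For a set $B\subseteq A$ of objects, $B^\uparrow$ is the set of features common to its members, and $Y^\downarrow$ is defined dually for $Y\subseteq X$. A {\em concept} is a pair $c=(\val{c},\descr{c})$ with $\val{c}^\uparrow=\descr{c}$ and $\descr{c}^\downarrow=\val{c}$. The concepts form a complete lattice $\mathbb{P}^+$, in which meets intersect extensions and joins intersect intensions. We have $c\leq d$ iff $aIx$ for all $a\in\val{c}$ and $x\in\descr{d}$. The concepts generated by $a\in A$ and $x\in X$ are denoted $\mathbf{a}$ and $\mathbf{x}$. They respectively join-generate and meet-generate $\mathbb{P}^+$.

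\begin{definition}
The {\em non-incidence graph} $G(\mathbb{P})$ is the bipartite graph on $A\uplus X$ in which $a$ and $x$ are adjacent iff $(a,x)\notin I$. The context is {\em acyclic} if $G(\mathbb{P})$ is a forest. It {\em contains} a context $\mathbb{H}$ if $\mathbb{H}$ is isomorphic to $(B,Y,I\cap(B\times Y))$ for some $B\subseteq A$ and $Y\subseteq X$. The class $\Forb(\mathcal{H})$ consists of the contexts, finite or infinite, that contain no member of $\mathcal{H}$.
\end{definition}

Thus subcontexts correspond to induced subgraphs, with objects sent to objects and features to features.

\subsection{Conceptual approximation spaces and their logic}

Formulas are built from variables by $\bot,\top,\wedge,\vee,\Box,\Diamond$, and a {\em sequent} is an expression $\phi\vdash\psi$. An {\em enriched formal context} \cite[Definition 2.5]{RC} is a tuple $\mathbb{F}=(\mathbb{P},R_\Box,R_\Diamond)$ with $R_\Box\subseteq A\times X$ and $R_\Diamond\subseteq X\times A$, such that every row and column of each relation is the extension or intension of a concept. It induces operations on $\mathbb{P}^+$ by
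\[
\val{\Box c}=\{a\mid aR_\Box x\text{ for all }x\in\descr{c}\},\qquad
\descr{\Diamond c}=\{x\mid xR_\Diamond a\text{ for all }a\in\val{c}\}.
\]
Here $\Box$ preserves all meets and $\Diamond$ preserves all joins \cite[Lemma 2.8]{RC}. The converse, which is used in \cite[Section 6]{RC}, also holds.

\begin{lemma}
\label{lem:represent}
Any two operations $\Box$ and $\Diamond$ on $\mathbb{P}^+$ that preserve all meets and all joins, respectively, are induced by an enriched formal context based on $\mathbb{P}$.
\end{lemma}
\begin{proof}
Let $aR_\Box x$ iff $\mathbf{a}\leq\Box\mathbf{x}$. The column of $x$ is $\val{\Box\mathbf{x}}$. The row of $a$ is the intension of the image of $\mathbf{a}$ under the left adjoint of $\Box$. The induced operation agrees with $\Box$, because $c=\bigwedge\{\mathbf{x}\mid x\in\descr{c}\}$. The case of $\Diamond$ is dual.
\end{proof}

A {\em model} consists of $\mathbb{F}$ and a valuation $V$ of the variables in $\mathbb{P}^+$. It satisfies $\phi\vdash\psi$ if $V(\phi)\leq V(\psi)$. Consider the following groups of axioms:
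\[
\begin{array}{llcll}
\mathsf{D}: & \Box p\vdash\Diamond p; &\quad& \mathsf{T}: & \Box p\vdash p,\quad p\vdash\Diamond p;\\[2pt]
\mathsf{B}: & p\vdash\Box\Diamond p,\quad \Diamond\Box p\vdash p; && \mathsf{4}: & \Box p\vdash\Box\Box p,\quad \Diamond\Diamond p\vdash\Diamond p.
\end{array}
\]
By \cite[Proposition 4.3]{RC}, $\mathsf{D}$ defines the {\em conceptual approximation spaces}, and $\mathsf{T}$, $\mathsf{B}$ and $\mathsf{4}$ define reflexivity, symmetry and transitivity. For $\Ax\subseteq\{\mathsf{D},\mathsf{T},\mathsf{B},\mathsf{4}\}$, an {\em $\Ax$-space} is an enriched formal context validating $\Ax$. An {\em S5-space} is one validating all four groups.

Let $\mathcal{C}$ be a class of contexts and $\Gamma$ a finite set of sequents. We say that $\Gamma$ {\em entails} $\sigma$ on the $\Ax$-spaces over $\mathcal{C}$ if every model of $\Gamma$ on such a space satisfies $\sigma$. For a class $\mathcal{K}$ of lattices and modality-free sequents, we write $\Gamma\models_{\mathcal{K}}\sigma$ if every valuation in a member of $\mathcal{K}$ that satisfies $\Gamma$ satisfies $\sigma$. Deciding this relation is the {\em uniform word problem} of $\mathcal{K}$. Every context carries an S5-space, with $\Box$ and $\Diamond$ both the identity. So, for modality-free sequents, entailment over $\mathcal{C}$ is $\models_{\mathcal{K}}$ for $\mathcal{K}=\{\mathbb{P}^+\mid\mathbb{P}\in\mathcal{C}\}$, whatever $\Ax$ is.

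\subsection{Label Cover}

An instance $\mathcal{G}$ of {\em Label Cover} with $m$ labels consists of finite disjoint sets $U$ and $W$, a nonempty set $E\subseteq U\times W$, and a map $\pi_e:[m]\to[m]$ for each $e\in E$. A labelling $\ell:U\cup W\to[m]$ {\em satisfies} $e=(u,w)$ if $\pi_e(\ell(u))=\ell(w)$. The {\em value} of $\mathcal{G}$ is the largest fraction of edges satisfied by one labelling. We use the following consequence of the PCP and parallel repetition theorems.

\begin{theorem}[\cite{ALMSS,Raz}]
\label{thm:LC}
For every $n\geq1$ there is an $m$ such that it is NP-hard to distinguish instances with $m$ labels and value $1$ from those with value less than $1/n$.
\end{theorem}

\begin{lemma}
\label{lem:lists}
Let $\mathcal{G}$ have value less than $1/n$. Suppose that we are given labels $\ell(w)$ for $w\in W$ and sets $\Lambda(u)\subseteq[m]$ for $u\in U$, such that every edge $e=(u,w)$ has some $i\in\Lambda(u)$ with $\pi_e(i)=\ell(w)$. Then $|\Lambda(u)|>n$ for some $u$.
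\end{lemma}
\begin{proof}
Otherwise, label each non-isolated $u$ by a uniformly random member of $\Lambda(u)$. Every edge is satisfied with probability at least $1/n$, so some labelling satisfies at least a $1/n$ fraction of the edges.
\end{proof}

\section{Acyclic contexts carry the whole logic}
\label{sec:acyclic}

In this section we replace an arbitrary model by one whose non-incidence graph has no cycles, or no short cycles, without changing the sequents it satisfies.

\subsection{Coverings}

\begin{definition}
A {\em covering} of a graph $G$ by a graph $G'$ is a surjection $\kappa$ from the vertices of $G'$ to those of $G$ that maps the neighbours of each vertex $v$ onto the neighbours of $\kappa(v)$. A {\em covering} of a context $\mathbb{P}$ by a context $\mathbb{Q}$ is a covering of $G(\mathbb{P})$ by $G(\mathbb{Q})$ that sends objects to objects and features to features.
\end{definition}

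Any graph covering $G(\mathbb{P})$ is the non-incidence graph of a context covering $\mathbb{P}$: its objects are the preimages of objects.

\begin{lemma}
\label{lem:covers}
Every graph is covered by a forest. For every $k$, every finite graph is covered by a finite graph with no cycle of length at most $k$.
\end{lemma}
\begin{proof}
For the first claim, take as vertices the finite non-backtracking walks in $G$. Join two walks if one extends the other by one step, and send each walk to its endpoint.

For the second, orient the edges of $G$. Free groups are residually finite, so there is a finite group $N$ with elements $\gamma_e$, one for each edge, such that no nonempty reduced word of length at most $k$ in the $\gamma_e$ equals $1$. Take the vertices $(v,\nu)$ with $v\in G$ and $\nu\in N$, and join $(v,\nu)$ to $(v',\nu\gamma_e)$ for each edge $e$ from $v$ to $v'$. The first projection is a covering. A cycle of length at most $k$ would spell a reduced word of that length equal to $1$.
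\end{proof}

\begin{lemma}
\label{lem:embed}
If $\kappa$ is a covering of $\mathbb{P}$ by $\mathbb{Q}$, then $\eta(c)=(\kappa^{-1}\val{c},\kappa^{-1}\descr{c})$ defines an embedding $\eta:\mathbb{P}^+\to\mathbb{Q}^+$ that preserves all meets and joins.
\end{lemma}
\begin{proof}
An object $a$ of $\mathbb{Q}$ has no neighbour in $\kappa^{-1}Y$ iff $\kappa(a)$ has no neighbour in $Y$. Hence $(\kappa^{-1}Y)^\downarrow=\kappa^{-1}(Y^\downarrow)$, and dually $(\kappa^{-1}B)^\uparrow=\kappa^{-1}(B^\uparrow)$. So $\eta$ sends concepts to concepts. It preserves meets and joins because preimages preserve intersections, and it is injective because $\kappa$ is surjective.
\end{proof}

\subsection{Transferring the approximations}

\begin{proposition}
\label{prop:transfer}
Let $\mathbb{Q}$ cover $\mathbb{P}$. For every model on an $\Ax$-space based on $\mathbb{P}$, there is a model on an $\Ax$-space based on $\mathbb{Q}$ that satisfies the same sequents.
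\end{proposition}
\begin{proof}
The map $\eta$ of Lemma \ref{lem:embed} has a left adjoint $\gamma$ and a right adjoint $\iota$. They satisfy $\gamma\eta=\iota\eta=\mathrm{id}$ and $\eta\iota\leq\mathrm{id}\leq\eta\gamma$, and hence $\iota\leq\gamma$. Adapting the use of adjoints in \cite[Section 7.3]{RC}, put
\[\Box'=\eta\,\Box\,\iota,\qquad\Diamond'=\eta\,\Diamond\,\gamma.\]
These preserve all meets and all joins, respectively, so Lemma \ref{lem:represent} applies to them. Since $\Box'\eta=\eta\Box$ and $\Diamond'\eta=\eta\Diamond$, the valuations $V$ and $\eta V$ satisfy the same sequents. Each group of axioms passes from $(\Box,\Diamond)$ to $(\Box',\Diamond')$:
\[
\begin{array}{ll}
\mathsf{D}: & \Box'=\eta\Box\iota\leq\eta\Diamond\iota\leq\eta\Diamond\gamma=\Diamond';\\
\mathsf{T}: & \Box'\leq\eta\iota\leq\mathrm{id};\\
\mathsf{B}: & \mathrm{id}\leq\eta\gamma\leq\eta\Box\Diamond\gamma=\Box'\Diamond';\\
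\mathsf{4}: & \Box'\leq\eta\Box\Box\iota=\Box'\Box'.
\end{array}
\]
The second inequalities of $\mathsf{T}$, $\mathsf{B}$ and $\mathsf{4}$ are dual.
\end{proof}

The next proposition adapts the familiar closure procedure for lattices \cite{Cosmadakis,HRB}. Its proof is in Appendix \ref{app}.

\begin{proposition}
\label{prop:P}
Entailment on the class of all S5-spaces is decidable in polynomial time, and every failed entailment has a finite countermodel.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}.1]
Subcontexts of acyclic contexts are acyclic, so $\Forb(\mathcal{H})$ includes all acyclic contexts. By Lemma \ref{lem:covers} and Proposition \ref{prop:transfer}, any countermodel on an $\Ax$-space can be replaced by one over an acyclic context. Hence the two entailment relations coincide. Proposition \ref{prop:P} gives the last claim.
\end{proof}

When $\mathcal{H}$ is finite, the finite members of $\Forb(\mathcal{H})$ already suffice for S5-spaces. Indeed, apply the second claim of Lemma \ref{lem:covers} to a finite countermodel, with $k$ larger than the size of every member of $\mathcal{H}$.

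\section{Forbidden forests and new laws}
\label{sec:trees}

In this section we associate with each planted tree a sequent and a system of inequalities. A failure of the sequent forces the tree into the context. A solution of the system refutes the sequent.

\subsection{Planted trees and their sequents}

\begin{definition}
A {\em planted tree} is a finite tree with a distinguished leaf, the {\em stub}. Edges are directed away from the stub, and its unique child is the {\em root}. The edge joining them is the {\em top edge}. Every vertex has a {\em sort}, object or feature, and adjacent vertices have opposite sorts. A {\em descent} is a triple $(v,v',v'')$ such that $v'$ is a child of $v$ and $v''$ is a child of $v'$.
\end{definition}

The letters $g,g'$ always denote object vertices, and $f,f'$ feature vertices. Let $T^-$ be $T$ without its stub. The {\em growth} $T^{[n]}$ consists of a new stub, a new root, and $n$ disjoint copies of $T^-$, whose roots become the children of the new root. The copies keep their sorts, so the roots of $T$ and $T^{[n]}$ have opposite sorts. Let $T_{0,n}$ be the single edge whose root is an object, and put $T_{d+1,n}=(T_{d,n})^{[n]}$.

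Take a variable $p_v$ for each vertex $v$ of $T$. Working upwards from the leaves, define
\begin{align*}
\alpha_g&=p_g\wedge\bigwedge\{p_f\vee\alpha_{g'}\mid(g,f,g')\text{ is a descent}\},\\
\beta_f&=p_f\vee\bigvee\{p_g\mid g\text{ is not adjacent to }f\}\vee\bigvee\{p_g\wedge\beta_{f'}\mid(f,g,f')\text{ is a descent}\}.
\end{align*}
Let $\tau_T$ be the sequent $\alpha_g\vdash\beta_f$, where $\{g,f\}$ is the top edge.

\begin{example}
The tree $T_{2,1}$ is a path $f,g,f',g'$ with stub $f$. Its sequent is
\[p_g\wedge(p_{f'}\vee p_{g'})\vdash p_f\vee p_{g'}\vee(p_g\wedge p_{f'}),\]
which is a form of the distributive law.
\end{example}

\begin{lemma}
\label{lem:walk}
If $\tau_T$ fails in $\mathbb{P}^+$, then there is a sort-preserving map $\theta$ from $T$ to $G(\mathbb{P})$ such that $g$ and $f$ are adjacent iff $\theta(g)$ and $\theta(f)$ are adjacent.
\end{lemma}
\begin{proof}
Fix a refuting valuation. We define $\theta$ downwards, so that $\theta(g)\in\val{\alpha_g}$, $\theta(f)\in\descr{\beta_f}$, and edges are sent to edges. The failure of $\tau_T$ provides suitable values on the top edge.

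Let $(g,f,g')$ be a descent with $\theta(g)$ and $\theta(f)$ already defined. We have $\theta(f)\in\descr{\beta_f}\subseteq\descr{p_f}$. If also $\theta(f)\in\descr{\alpha_{g'}}$, then $\theta(f)\in\descr{p_f\vee\alpha_{g'}}\subseteq\descr{\alpha_g}$. This would give $\theta(g)I\theta(f)$, which is false. So some object in $\val{\alpha_{g'}}$ lacks the feature $\theta(f)$, and we take it as $\theta(g')$.

For a descent $(f,g,f')$, we have $\theta(g)\in\val{p_g}$. If also $\theta(g)\in\val{\beta_{f'}}$, then $\theta(g)\in\val{p_g\wedge\beta_{f'}}\subseteq\val{\beta_f}$, which is again false. So $\theta(g)$ lacks some feature in $\descr{\beta_{f'}}$, and we take it as $\theta(f')$.

Finally, if $g$ and $f$ are not adjacent, then $\alpha_g\leq p_g\leq\beta_f$, and so $\theta(g)I\theta(f)$.
\end{proof}

\begin{proposition}
\label{prop:law}
For every finite acyclic context $\mathbb{H}$ there are $D$ and $n$ such that $\tau_{T_{D,n}}$ is valid on every context that does not contain $\mathbb{H}$.
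\end{proposition}
\begin{proof}
Add a new object $r$ to $G(\mathbb{H})$. Join $r$ to one feature of each component, or, if the component is a single object, join $r$ to it through a new feature. The result is a tree with $G(\mathbb{H})$ as an induced subgraph. For large $n$ and large even $D$, it is a subtree of $T_{D,n}$ that has $r$ at the root and includes no leaf of $T_{D,n}$.

Suppose that $\tau_{T_{D,n}}$ fails in $\mathbb{P}^+$, and let $\theta$ be as in Lemma \ref{lem:walk}. Distinct non-leaf vertices of a tree have different neighbourhoods, so $\theta$ is injective on them. Hence $\mathbb{P}$ contains $\mathbb{H}$.
\end{proof}

\subsection{Realizations}

\begin{definition}
\label{def:realization}
A {\em realization} of a planted tree $T$ in a lattice $\mathbb{L}$ is a map $h$ from the vertices of $T$ to $\mathbb{L}$ such that:
\begin{itemize}
\item[R1.] $h(g)\leq h(f)$ whenever $g$ and $f$ are not adjacent;
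\item[R2.] $h(g)\leq h(f)\vee h(g')$ for every descent $(g,f,g')$;
\item[R3.] $h(g)\wedge h(f')\leq h(f)$ for every descent $(f,g,f')$;
\item[R4.] $h(g)\nleq h(f)$ for the top edge $\{g,f\}$.
\end{itemize}
\end{definition}

This notion is self-dual: exchanging the two sorts corresponds to reversing the order of $\mathbb{L}$.

\begin{lemma}
\label{lem:realize}
\begin{enumerate}
\item If $T$ is realizable in $\mathbb{L}$, then $\tau_T$ fails in $\mathbb{L}$.
\item Every planted tree is realizable in some concept lattice.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Give $p_v$ the value $h(v)$. By R1--R3 and induction from the leaves, $\alpha_g$ has value $h(g)$ and $\beta_f$ has value $h(f)$. Now use R4.

2. Attach an infinite path to each leaf of $T$, alternating the sorts, and let $\mathbb{P}$ be the context with this non-incidence graph. Put $h(g)=\mathbf{g}$ and $h(f)=\mathbf{f}$. Conditions R1 and R4 are immediate.

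For R2, let $y\in\descr{\mathbf{f}}\cap\descr{\mathbf{g}'}$. Then $y\neq f$, since $g'$ lacks $f$. Suppose that $y$ is adjacent to $g$. As $y$ is not a leaf, it has a second neighbour $b$. Since there are no cycles, $b$ is not adjacent to $f$. Thus $b\in\val{\mathbf{f}}$ and $b$ lacks $y$, contradicting $y\in\descr{\mathbf{f}}$. Hence $gIy$, which proves R2. Condition R3 is dual.
\end{proof}

\section{Intractability}
\label{sec:hard}

In this section we prove the following theorem. It assumes no closure property of the class.

\begin{theorem}
\label{thm:hard}
Let $\mathcal{K}$ be a class of lattices with a nontrivial member. If some $T_{D,n}$ is realizable in no member of $\mathcal{K}$, then $\models_{\mathcal{K}}$ is coNP-hard.
\end{theorem}

\subsection{The reduction}
\label{ssec:reduction}

Fix a planted tree $T$ whose root $r$ is an object, and let $f_*$ be its stub. Let $\mathcal{G}$ be an instance of Label Cover with $m$ labels. We use variables $s$ and $t$, variables $z_{w,j}$ for $w\in W$ and $j\in[m]$, and variables $q^{u,i}_v$ for $u\in U$, $i\in[m]$ and $v\in T^-$. We also write $q^{u,i}_{f_*}$ for $t$, and $r^{u,i}$ for $q^{u,i}_r$. Thus each pair $(u,i)$ has its own copy of $T$, and all copies share the stub. Let $\Gamma_{\mathcal{G}}$ consist of the following sequents:
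\begin{itemize}
\item[G1.] for each $u$ and $i$, those expressing R1--R3 for the map $v\mapsto q^{u,i}_v$;
\item[G2.] $q^{u,i}_g\vdash q^{u,i'}_f$, for each $u$, all $i\neq i'$, and all $g,f\in T^-$;
\item[G3.] $r^{u,i}\vdash s$, for each $u$ and $i$;
\item[G4.] $s\vdash\bigvee_{j\in[m]}z_{w,j}$, for each $w$;
\item[G5.] $z_{w,j}\vdash\bigvee\{r^{u,i}\mid\pi_e(i)=j\}$, for each edge $e=(u,w)$ and each $j$.
\end{itemize}
For fixed $T$, this set is computable from $\mathcal{G}$ in polynomial time.

\begin{lemma}
\label{lem:yes}
If $\mathcal{G}$ has value $1$ and $T$ is realizable in $\mathbb{L}$, then some valuation in $\mathbb{L}$ satisfies $\Gamma_{\mathcal{G}}$ and refutes $s\vdash t$.
\end{lemma}
\begin{proof}
Let $\ell$ satisfy every edge, and let $h$ be a realization. Put $s=h(r)$ and $t=h(f_*)$, so that $s\nleq t$ by R4. Put $z_{w,j}=s$ if $j=\ell(w)$, and $z_{w,j}=\bot$ otherwise. For $v\in T^-$, put
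\[
q^{u,i}_v=\begin{cases}
h(v)&\text{if }i=\ell(u),\\
\bot&\text{if }i\neq\ell(u)\text{ and }v\text{ is an object},\\
\top&\text{if }i\neq\ell(u)\text{ and }v\text{ is a feature}.
\end{cases}
\]
If $i=\ell(u)$, then G1 holds because $h$ is a realization. Otherwise every sequent in G1 has left-hand side $\bot$. In G2, at most one of $i,i'$ equals $\ell(u)$, so the left-hand side is $\bot$ or the right-hand side is $\top$. Groups G3 and G4 are immediate. In G5 only $j=\ell(w)$ matters, and then $r^{u,\ell(u)}=s$ is one of the joinands.
\end{proof}

\subsection{Growing the tree}

\begin{lemma}
\label{lem:no}
If $\mathcal{G}$ has value less than $1/n$, and some valuation in $\mathbb{L}$ satisfies $\Gamma_{\mathcal{G}}$ and refutes $s\vdash t$, then $T^{[n]}$ is realizable in $\mathbb{L}$.
\end{lemma}
\begin{proof}
We identify variables with their values. By Zorn's lemma there is an ideal $J$ of $\mathbb{L}$ that is maximal among those containing $t$ and not $s$. By maximality,
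\begin{equation}
\label{eq:max}
\text{for every }y\notin J\text{ there is }x\in J\text{ with }s\leq x\vee y.
\end{equation}
By G4, each $w$ has a label $\ell(w)$ with $z_{w,\ell(w)}\notin J$. Put $\Lambda(u)=\{i\mid r^{u,i}\notin J\}$. By G5, every edge $e=(u,w)$ has some $i\in\Lambda(u)$ with $\pi_e(i)=\ell(w)$. Lemma \ref{lem:lists} therefore gives a vertex $u$ and distinct labels $i_0,i_1,\dots,i_n\in\Lambda(u)$.

Write $r_k$ for $r^{u,i_k}$. Apply \eqref{eq:max} to $r_1,\dots,r_n$, and take the join of $t$ with the resulting elements. This gives $x\in J$ with
\begin{equation}
\label{eq:x}
t\leq x\qquad\text{and}\qquad s\leq x\vee r_k\quad(1\leq k\leq n).
\end{equation}

The stub of $T^{[n]}$ is an object and its root is a feature. Let $h$ send the stub to $r_0$, the root to $x$, and the vertex $v$ of the $k$-th copy of $T^-$ to $q^{u,i_k}_v$. All instances of R1--R3 inside a single copy hold by G1. We check the remaining conditions.

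{\em R1.} An object of one copy lies below every feature of another copy by G2. The stub lies below every feature of every copy, again by G2, since $i_0$ differs from $i_1,\dots,i_n$. An object $g$ of the $k$-th copy that is not adjacent to the new root is not adjacent to $f_*$ in $T$. So $q^{u,i_k}_g\leq t\leq x$ by G1.

{\em R2.} The remaining descents start at the new stub. They require $r_0\leq x\vee r_k$, which follows from G3 and \eqref{eq:x}.

{\em R3.} The remaining descents start at the new root. They require $r_k\wedge q^{u,i_k}_{f'}\leq x$ for each child $f'$ of $r$. By G1 for the descent $(f_*,r,f')$, this meet is below $t$, and hence below $x$.

{\em R4.} We have $r_0\nleq x$, because $x\in J$ and $r_0\notin J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
The tree $T_{0,n}$ is realizable in every nontrivial lattice, by $\top$ and $\bot$. So there is $d<D$ such that $T=T_{d,n}$ is realizable in some member of $\mathcal{K}$, while $T^{[n]}$ is realizable in none. We may assume that the root of $T$ is an object. Otherwise exchange the sorts and replace $\mathcal{K}$ by the class of its order duals, whose entailment problem is equivalent by dualizing all sequents.

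Take $m$ from Theorem \ref{thm:LC}. If $\mathcal{G}$ has value $1$, then $\Gamma_{\mathcal{G}}\not\models_{\mathcal{K}}s\vdash t$ by Lemma \ref{lem:yes}. If $\mathcal{G}$ has value less than $1/n$, then $\Gamma_{\mathcal{G}}\models_{\mathcal{K}}s\vdash t$ by Lemma \ref{lem:no}. Hence non-entailment is NP-hard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.2]
Let $\mathbb{H}\in\mathcal{H}$ be acyclic, and let $\tau=\tau_{T_{D,n}}$ be given by Proposition \ref{prop:law}. Then $\tau$ is valid on $\Forb(\mathcal{H})$. By Lemma \ref{lem:realize}, it fails in some concept lattice, and $T_{D,n}$ is realizable in no lattice that validates it. Theorem \ref{thm:hard} completes the proof.
\end{proof}

Part 2 applies in particular to the finite members of $\Forb(\mathcal{H})$, and to every other subclass with a nontrivial concept lattice. It also applies to every consistent lattice-based logic, in any modal signature, that proves $\tau$: take for $\mathcal{K}$ the lattice reducts of its algebras.

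\section{Examples}
\label{sec:examples}

For finite $\mathcal{H}$, deciding which part of Theorem \ref{thm:main} applies only requires testing finitely many graphs for cycles. In this section we do so for some natural restrictions.

\subsection{Lifted sets and other local conditions}

The context $(S,S,\neq)$, by which \cite{RC} represents a set, has a perfect matching as its non-incidence graph. It omits the acyclic context in which one object lacks two features. Pawlak's setting therefore falls under part 2, as does any bound on the number of features that an object may lack.

Similar-looking conditions can fall on opposite sides. The condition that two objects {\em lack} at most one common feature forbids a $4$-cycle, so it leaves the logic unchanged. The condition that two objects {\em have} at most one common feature forbids an edgeless graph, so it makes entailment coNP-hard.

\subsection{Vapnik--Chervonenkis dimension}

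A context has VC dimension less than $k$ if it does not contain the context with $k$ objects and one feature for each subset of them. For $k=2$, the non-incidence graph of that context is a path together with an isolated vertex. For $k\geq3$ it has a cycle. Hence contexts of VC dimension at most $2$ already have the full logic of rough concepts, whereas entailment over contexts of VC dimension at most $1$ is coNP-hard.

\subsection{Sparse tables and bounded hierarchies}

When the forbidden forest is a matching, the premises can be dispensed with.

\begin{proposition}
\label{prop:validity}
Let $\mathcal{K}$ be a class of lattices with a nontrivial member, and suppose that some finite poset order-embeds in no member of $\mathcal{K}$. Then validity of sequents on $\mathcal{K}$ is coNP-hard.
\end{proposition}
\begin{proof}
For some $n\geq1$, the powerset of $[n]$ order-embeds in no member of $\mathcal{K}$. For an instance $\mathcal{G}$ as in Theorem \ref{thm:LC}, consider the sequent
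\[
\bigwedge_{w\in W}\ \bigvee_{j\in[m]}\ \bigwedge_{e=(u,w)}\ \bigvee_{\pi_e(i)=j}p_{u,i}
\quad\vdash\quad
\bigvee_{u,i}\Bigl(p_{u,i}\wedge\bigvee_{i'\neq i}p_{u,i'}\Bigr).
\]
If $\ell$ satisfies every edge, the sequent is refuted by setting $p_{u,\ell(u)}=\top$ and all other variables to $\bot$.

Now let $\mathcal{G}$ have value less than $1/n$, and suppose that the sequent fails in a member of $\mathcal{K}$. Let $b$ be the value of its right-hand side, and put $\Lambda(u)=\{i\mid p_{u,i}\nleq b\}$. For each $w$, let $\ell(w)$ index a joinand that is not below $b$. By Lemma \ref{lem:lists}, $|\Lambda(u)|>n$ for some $u$. For $i\in\Lambda(u)$ we have $p_{u,i}\nleq\bigvee_{i'\neq i}p_{u,i'}$, since otherwise $p_{u,i}\leq b$. So $Z\mapsto\bigvee_{i\in Z}p_{u,i}$ order-embeds the powerset of $\Lambda(u)$, a contradiction.
\end{proof}

This covers every nontrivial class of lattices of bounded height, width, breadth or order dimension. It also covers tables with no fully incident $k\times k$ block. Indeed, if $c_1,\dots,c_{2k}$ are concepts, none of them below the join of the others, choose $a_i\in\val{c_i}$ lacking some $x_i\in\descr{\bigvee_{j\neq i}c_j}$. Then $a_1,\dots,a_k$ and $x_{k+1},\dots,x_{2k}$ form such a block.

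\section{Application: tolerance spaces}
\label{sec:tolerance}

A common generalization of Pawlak's spaces drops the transitivity of indiscernibility; see \cite{SS} and \cite[Section 7.1]{RC}. In this section we classify the restrictions that can be put in its place.

A {\em tolerance space} is a pair $\mathbb{Z}=(Z,\sim)$ with $\sim$ reflexive and symmetric. Its {\em graph} joins distinct related points. For $Y\subseteq Z$, let $\neg Y$ be the set of points related to no member of $Y$, which is the complement of the upper approximation of $Y$. The sets with $\neg\neg Y=Y$ form a complete ortholattice $\mathbb{Z}^+$, and every ortholattice embeds in one of this form \cite{Goldblatt74}. So the logic of all tolerance spaces, in the language $\bot,\top,\wedge,\vee,\neg$, is {\em orthologic}. Its entailment relation is decidable in polynomial time \cite{GK}. Pawlak's spaces are those whose graph has no induced path on three vertices.

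\begin{theorem}
\label{thm:tolerance}
Let $\mathcal{H}$ be a set of finite graphs, and let $\mathcal{T}$ be the class of tolerance spaces whose graph has no induced subgraph in $\mathcal{H}$.
\begin{enumerate}
\item If no member of $\mathcal{H}$ is a forest, then entailment over $\mathcal{T}$ is that of orthologic.
\item If some member of $\mathcal{H}$ is a forest, then entailment is coNP-hard over every subclass of $\mathcal{T}$ that has a nonempty member.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Cover the graph of $\mathbb{Z}$ by a forest, as in Lemma \ref{lem:covers}. The corresponding tolerance space belongs to $\mathcal{T}$. The covering $\kappa$ maps the points related to $z$ onto the points related to $\kappa(z)$, so $\neg\kappa^{-1}Y=\kappa^{-1}\neg Y$. Hence $\kappa^{-1}$ is an embedding of ortholattices, and every countermodel transfers.

2. Ignore the sorts of planted trees. An {\em orthorealization} of $T$ in an ortholattice is a map $h$ such that:
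\begin{itemize}
\item[O1.] $h(v)\leq\neg h(v')$ for all distinct non-adjacent $v,v'$;
\item[O2.] $h(v)\leq\neg h(v')\vee h(v'')$ for every descent $(v,v',v'')$;
\item[O3.] $h(v)\nleq\neg h(v')$ for the top edge $\{v,v'\}$.
\end{itemize}

Suppose that $T$ has at least three vertices and an orthorealization $h$ in $\mathbb{Z}^+$. We choose points $\theta(v)\in h(v)$ so that adjacent vertices receive related points. Condition O3 does this for the top edge. Given a descent $(v,v',v'')$, the point $\theta(v')$ is not in $\neg h(v)$, which by O2 includes $h(v')\cap\neg h(v'')$. So $\theta(v')$ is related to a point of $h(v'')$, which we take as $\theta(v'')$. By O1, distinct non-adjacent vertices receive unrelated, and hence distinct, points. Two adjacent vertices also receive distinct points, because some third vertex is adjacent to exactly one of them. Thus $T$ is an induced subgraph of the graph of $\mathbb{Z}$.

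Every finite forest is an induced subgraph of some $T_{D,n}$ with $D\geq1$. Moreover, the constant map $\top$ orthorealizes $T_{0,n}$ in every nontrivial ortholattice. So for the given subclass there is a tree $T$ that is orthorealizable over some member, while $T^{[n]}$ is orthorealizable over none.

Use the variables of Section \ref{ssec:reduction}, with $t$ again standing for the stub. Keep G3--G5. Replace G1 by the sequents expressing O1 and O2 for each copy, and replace G2 by $q^{u,i}_v\vdash\neg q^{u,i'}_{v'}$ for $i\neq i'$ and $v,v'\in T^-$. The conclusion to be tested is $s\vdash\neg t$.

If $\mathcal{G}$ has value $1$, argue as in Lemma \ref{lem:yes}, but give the value $\bot$ to all non-stub vertices of the unselected copies. In such a copy, each instance of O1 involves a vertex with value $\bot$, and each instance of O2 has right-hand side $\top$. So the premises hold, and the conclusion fails by O3.

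If $\mathcal{G}$ has value less than $1/n$, suppose that the premises hold and $s\nleq\neg t$. Choose $J$ maximal among the ideals containing $\neg t$ and not $s$. As in Lemma \ref{lem:no}, we obtain $u$, labels $i_0,\dots,i_n$, and an element $x\geq\neg t$ such that $r_0\nleq x$ and $r_0\leq s\leq x\vee r_k$ for $1\leq k\leq n$. Send the stub of $T^{[n]}$ to $r_0$, its root to $\neg x$, and the $k$-th copy of $T^-$ to the elements $q^{u,i_k}_v$.

The two relations just obtained for $r_0$ give O3, and O2 for descents from the stub. Since $\neg x\leq t$, the remaining instances of O1 and O2 that involve the new root follow from those for $t$ in each copy. All other instances are premises. So $T^{[n]}$ is orthorealized, a contradiction. Theorem \ref{thm:LC} now gives coNP-hardness.
\end{proof}

\section{Conclusions and further directions}
\label{sec:conclusions}

\paragraph{The place of the logic of rough concepts.} Forbidding subcontexts either leaves the logic of \cite{RC} unchanged, or makes it inconsistent, or makes it intractable. The logic changes exactly when a forest is forbidden. Forests play the same role for indiscernibility graphs, where transitivity is the condition of forbidding one small tree.

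\paragraph{Arbitrary axiomatic extensions.} Is the uniform word problem coNP-hard for every nontrivial proper variety of lattices? Theorem \ref{thm:hard} gives a positive answer whenever some $T_{D,n}$ is not realizable. We have not settled the remaining case, nor the corresponding question for first-order classes of contexts that are not closed under subcontexts.

\paragraph{Validity and finite tables.} Outside the scope of Proposition \ref{prop:validity}, our reduction uses premises, and we do not know whether they are needed. We also leave open the logic of the finite members of $\Forb(\mathcal{H})$ when $\mathcal{H}$ is infinite and has no acyclic member.

\paragraph{Co-approximation spaces.} Part 2 of Theorem \ref{thm:main} applies unchanged to the co-approximation spaces of \cite{RC}, since identity operators satisfy their axioms as well. Part 1 would require a different transfer of the operators, because the construction of Proposition \ref{prop:transfer} need not preserve $p\vdash\Box p$.

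\appendix
\section{Proof of Proposition \ref{prop:P}}
\label{app}

Given $\Gamma$ and $\sigma$, let $\Phi_0$ consist of their subformulas together with $\bot$ and $\top$. Put $\Phi=\Phi_0\cup\{\Box\phi,\Diamond\phi\mid\phi\in\Phi_0\}$. Call a member of $\Phi$ {\em modal} if it begins with $\Box$ or $\Diamond$. Let $\preceq$ be the least preorder on $\Phi$ such that:
\begin{enumerate}
\item $\phi\preceq\psi$ for each sequent $\phi\vdash\psi$ in $\Gamma$;
\item $\bot$ is a least element and $\top$ is a greatest element;
\item each $\phi\wedge\psi\in\Phi$ is a greatest lower bound of $\phi$ and $\psi$, and each $\phi\vee\psi\in\Phi$ is a least upper bound of them;
\item each $\Box\phi\in\Phi$ is a greatest modal formula below $\phi$, and each $\Diamond\phi\in\Phi$ is a least modal formula above $\phi$.
\end{enumerate}
These are polynomially many Horn conditions, so $\preceq$ is computable in polynomial time. We show that, for $\phi,\psi\in\Phi_0$, the set $\Gamma$ entails $\phi\vdash\psi$ iff $\phi\preceq\psi$.

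In an S5-space, $\Diamond$ is left adjoint to $\Box$ by $\mathsf{B}$. With $\mathsf{T}$ and $\mathsf{4}$, it follows that the value of a modal formula is fixed by both operators. Hence, in every model of $\Gamma$, the preorder $V(\phi)\leq V(\psi)$ satisfies conditions 1--4, and so it includes $\preceq$.

For the converse, consider the finite context $(\Phi,\Phi,\preceq)$. Let $[\phi]$ be the concept whose extension is the down-set of $\phi$ and whose intension is its up-set. These concepts both join-generate and meet-generate the concept lattice. The map $\phi\mapsto[\phi]$ reflects the order, and it preserves the bounds, meets and joins named in conditions 2 and 3.

Define $\phi R\psi$ iff $\phi\preceq\chi\preceq\psi$ for some modal $\chi$, and put $R_\Box=R$ and $R_\Diamond=R^{-1}$. Each $\psi\in\Phi$ has a greatest modal formula $\psi^\Box$ below it, namely $\psi$ if $\psi$ is modal and $\Box\psi$ otherwise. Dually it has a least modal formula $\psi^\Diamond$ above it. The column of $R$ at $\psi$ is the down-set of $\psi^\Box$, and its row at $\phi$ is the up-set of $\phi^\Diamond$. So we have an enriched formal context, in which
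\[\Box[\psi]=[\psi^\Box],\qquad\Diamond[\phi]=[\phi^\Diamond].\]
It validates $\mathsf{T}$, and hence $\mathsf{D}$, because $R$ is included in $\preceq$. It validates $\mathsf{B}$ because $R_\Diamond=R_\Box^{-1}$. Both operators are idempotent on the generators $[\phi]$, and hence everywhere, which gives $\mathsf{4}$.

Put $V(p)=[p]$ for $p\in\Phi_0$. By induction, $V(\phi)=[\phi]$ for all $\phi\in\Phi_0$; the modal steps use that $[\Box\psi]=[\psi^\Box]$ and $[\Diamond\psi]=[\psi^\Diamond]$, by condition 4. This finite model satisfies $\Gamma$, and it refutes $\phi\vdash\psi$ whenever $\phi\not\preceq\psi$. \qed

\end{document}
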